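\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Richardson--Gaudin model and trees]{Harmonic maps to trees and the thermodynamic limit of the Richardson--Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Richardson--Gaudin (reduced BCS) model on $n$ levels has $2^n$ eigenstates, each labeled by the levels it occupies at zero coupling. Since Gaudin's work of 1968, the limit $n\to\infty$ has been studied by assuming that the Bethe roots condense on arcs. We prove this for all eigenstates, and we determine the limit of the conserved charges from the label. The label defines a lattice path, whose scaling limit codes a real tree. The limiting spectral curve is given by the quadratic differential of a harmonic map from the upper half-plane to this tree, and the arcs are vertical trajectories of the differential. No assumption is made on the spacing of the levels. For the ground state the tree is a tripod, and we obtain Gaudin's solution.
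\end{abstract}

\maketitle

\section{Introduction}

\noindent The \defn{reduced BCS Hamiltonian} with real levels $z_1<\dots<z_n$ and coupling $g>0$ is the operator
\[
H:=\sum_{j=1}^n z_j\,b_j^*b_j-\frac gn\sum_{j,k=1}^n b_j^*b_k
\]
on $(\C^2)^{\otimes n}$. Each factor has an empty and an occupied basis vector, and $b_j$ is the matrix unit which empties the $j$th factor. Set $\kappa:=n/g$, and let $\sigma_{j,k}$ exchange two factors. Then $H$ commutes with the \defn{Gaudin Hamiltonians}
\[
R_j:=b_j^*b_j+\frac1\kappa\sum_{k\ne j}\frac{1-\sigma_{j,k}}{z_j-z_k},
\]
which are self-adjoint and commute with one another \cite{CRS}. Their sum counts the occupied levels. Richardson \cite{R63} diagonalized $H$ by the Bethe ansatz, and the following complete form of his solution is due to Mukhin, Tarasov, and Varchenko.

\begin{thm}[{\cite[Section 7]{MTV}, for $\mathfrak{gl}_2$}]\label{bethe}
The joint spectrum of $R_1,\dots,R_n$ is simple. If $(r_1,\dots,r_n)$ is a joint eigenvalue and $M:=\sum_jr_j$, then the equation
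\begin{equation}\label{ode}
y''-\Big(\kappa+\sum_{j=1}^n\frac1{u-z_j}\Big)y'+\kappa\sum_{j=1}^n\frac{r_j}{u-z_j}\,y=0
\end{equation}
has solutions $Q(u)$ and $e^{\kappa u}P(u)$, where $Q$ and $P$ are monic polynomials of degrees $M$ and $n-M$.\hfill\qed
\end{thm}

The zeros of $Q$ are the \defn{Bethe roots}. By simplicity, each joint eigenline can be followed to $g=0$, where $r_j$ becomes an occupation number $w_j\in\{0,1\}$. We call $w=(w_1,\dots,w_n)$ the \defn{label} of the eigenstate.

Gaudin \cite{G68} and Richardson \cite{R77} analyzed the limit $n\to\infty$ under the hypothesis that the nonreal Bethe roots fill arcs, and recovered the BCS equations for the ground state. The hypothesis agrees with numerical computations \cite{RSD}. It is the standard starting point for the study of this limit, including excited states with several arcs \cite{DPS,GB}. Two questions arise. Do the roots always condense on arcs? And which solution of the continuum equations belongs to the state with a given label?

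We know of no earlier proof of the hypothesis, and of no general answer to the second question. Mean-field methods give the ground state energy rigorously \cite{Bog}, but do not concern the roots. The closest mathematical result is that of Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR} on zeros of Heine--Stieltjes polynomials, where the singular points of the equation are fixed. In \eqref{ode} their number tends to infinity.

We answer both questions. Fix $g$ and $L$. For each $n$, take levels in $[-L,L]$ and an eigenstate with label $w$; the dependence on $n$ is suppressed. Let $h_n$ be the piecewise linear function on $[0,1]$ with $h_n(k/n)=\frac1n\sum_{j\le k}(1-2w_j)$. We assume that
\begin{equation}\label{data}
\nu_n:=\frac1n\sum_{j=1}^n\delta_{z_j}\to\nu\ \text{ weakly}\qquad\text{and}\qquad h_n\to h\ \text{ uniformly}.
\end{equation}
Every sequence of eigenstates has a subsequence with these properties, and $\nu$ may have atoms. Set
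\[
N(x):=\nu((-\infty,x]),\qquad G(u):=\int\frac{d\nu(x)}{u-x}.
\]
Extend $h_n$ and $h$ to $(-\infty,1]$ by $h_n(s)=h(s):=s$ for $s\le0$. The \defn{tree of the state} is the metric quotient $T$ of $(-\infty,1]$ for the pseudometric
\[
d(s,t):=h(s)+h(t)-2\min_{[s,t]}h\qquad(s\le t).
\]
We write $[s]\in T$ for the class of $s$.

Let $\HH$ be the upper half-plane. A continuous map $F:\HH\to T$ is \defn{harmonic with differential $q$}, where $q\not\equiv0$ is holomorphic on $\HH$, if
\begin{equation}\label{harm}
d(F(u),F(v))=\frac1\pi\Big|\Im\int_u^v\sqrt q\,\Big|
\end{equation}
for all $u,v$ in a small neighborhood of any point where $q\neq0$. This is the local form of a harmonic map to a tree \cite{GS,Wolf}; we only use \eqref{harm}. We impose the boundary conditions
\begin{gather}
\lim_{\varepsilon\to0}\ \sup_{a\in\R}\int_a^{a+1}d\big(F(x+i\varepsilon),[N(x)]\big)\,dx=0,\label{bdry}\\
\sup_{\Im u\ge\varepsilon}d\Big(F(u),\Big[-\frac{\Im u}{\pi g}\Big]\Big)<\infty\quad\text{for every }\varepsilon>0.\label{growth}
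\end{gather}

\begin{thm}[Limit of the spectrum]\label{main}
Assume \eqref{data}. There is exactly one pair $(F,q)$ satisfying \eqref{harm}--\eqref{growth}. The function $q$ extends holomorphically to $(\C\cup\{\infty\})\setminus[-L,L]$, and locally uniformly on that set
\begin{equation}\label{limit}
\frac1n\sum_{j=1}^n\frac{r_j}{u-z_j}\longrightarrow\frac g4\Big(\big(g^{-1}+G(u)\big)^2-q(u)\Big).
\end{equation}
If $\sqrt q=g^{-1}+p_1u^{-1}+p_2u^{-2}+\cdots$ at infinity, then the eigenvalue of $H/n$ tends to $\frac12\big(\int x\,d\nu-p_2\big)$.
\end{thm}

A \defn{vertical} (respectively, \defn{horizontal}) \defn{trajectory} of $q$ is a maximal curve in $\HH\setminus q^{-1}(0)$ along which $q\,du^2$ is negative (respectively, positive). Let $\mu_n$ be the measure with mass $1/n$ at each Bethe root. It is symmetric about $\R$.

\begin{thm}[Gaudin's arc hypothesis]\label{arcs}
Assume \eqref{data}, and let $\mu$ be a vague limit of a subsequence of $\mu_n$. Then $\mu|_{\HH}$ is the measure $\frac1{2\pi}|\sqrt q\,du|$ on a locally finite union of vertical trajectories of $q$. At least one of them ends at each zero of $q$ of odd order, and
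\begin{equation}\label{cauchy}
\Big(g^{-1}+G(u)-2\int\frac{d\mu(t)}{u-t}\Big)^2=q(u)\quad\text{for almost all }u\in\HH.
\end{equation}
\end{thm}

Theorem \ref{arcs} does not specify which trajectories are occupied in general, and we do not claim that $\mu$ itself is determined by $g$, $\nu$, and $h$.

\begin{example}
Suppose that $h$ is first nondecreasing and then nonincreasing on $[0,1]$. Then $[s]\mapsto h(s)$ identifies $T$ with a half-line, and $F(u)$ is the Poisson integral of $h\circ N$ minus $\Im u/(\pi g)$. Thus
\[
\sqrt{q(u)}=\frac1g+\int_0^1\frac{h'(s)\,ds}{u-z(s)},
\]
where $z(s)$ is the quantile function of $\nu$. These states have no pairing gap, in the sense that $q$ has no zero of odd order. The opposite case, a path with one valley, is treated in Theorem \ref{ground}.
\end{example}

The proofs use the function $f:=e^{\kappa u}P/Q$, whose critical points are the levels. The curves on which $f$ is real form a \defn{net}, as in the work of Eremenko and Gabrielov on rational functions \cite{EG02,EG11}. We show that the tree dual to the net is the tree coded by the label. Next, the Schwarzian derivative of $f$ is an eigenvalue of an operator whose coefficients contain no differences $z_j-z_k$. This bounds it independently of the spacing of the levels. Such operators are the universal Pl\"ucker coordinates of \cite{KP,KMT}, and Eremenko and Zhang \cite{EZ} used them to obtain estimates that are uniform when poles collide. The bound controls the net up to the real axis, and in the interior the net converges to the horizontal foliation of $q$. A related comparison of Schwarzian derivatives with measured laminations, on closed surfaces, is due to Dumas \cite{Dumas}.

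\subsection*{Outline}
Section \ref{sec_back} collects background and the bound on the Schwarzian derivative. Section \ref{sec_net} identifies the net with the label, and Section \ref{sec_count} counts its curves. We prove Theorem \ref{main} in Section \ref{sec_main} and Theorem \ref{arcs} in Section \ref{sec_arcs}. Section \ref{sec_ground} treats the ground state.

\section{Background}\label{sec_back}

\noindent This section records what we need about trees, about equation \eqref{ode}, and from complex analysis.

\subsection{Real trees}
The space $T$ is a real tree \cite[Theorem 2.1]{DLG}. Hence a local isometry from an interval to $T$ is an isometric embedding. If $\gamma,\tilde\gamma$ are two such embeddings, then $d(\gamma(s),\tilde\gamma(t))$ is a convex function of $(s,t)$. Since $h$ is $1$-Lipschitz, so is $s\mapsto[s]$. Thus $T$ is the union of a compact set and the half-line $\{[s]:s<-1\}$, and closed bounded subsets of $T$ are compact.

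\subsection{The polynomials $P$ and $Q$}\label{sec_PQ}
Let $W:=\prod_j(u-z_j)$. Equation \eqref{ode} is equivalent to either of
\begin{align*}
\kappa^{-1}\Big(Q''-\frac{W'}WQ'\Big)-Q'+\sum_j\frac{r_j}{u-z_j}Q&=0,\\
\kappa^{-1}\Big(P''-\frac{W'}WP'\Big)+P'-\sum_j\frac{1-r_j}{u-z_j}P&=0.
\end{align*}
Expanding at infinity determines the coefficients of $P$ and $Q$ recursively, as real polynomials in $\kappa^{-1}$ and the $r_j$. So $P$ and $Q$ are real. For fixed levels and label they depend continuously on $\kappa$, and
\begin{equation}\label{weak}
Q\to\prod_{w_j=1}(u-z_j),\qquad P\to\prod_{w_j=0}(u-z_j)\qquad\text{as }\kappa\to\infty.
\end{equation}
Abel's formula gives
\begin{equation}\label{wr}
\kappa PQ+P'Q-PQ'=\kappa W,\qquad f'=\kappa e^{\kappa u}W/Q^2.
\end{equation}
The zeros of $W$ are simple, so $P$ and $Q$ are coprime, and $f$ is locally univalent except at the $z_j$.

\subsection{The Schwarzian derivative}
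Write \eqref{ode} as $y''-Ay'+By=0$. Since $f$ is a ratio of solutions, its Schwarzian derivative is
\begin{equation}\label{qn}
Sf=-\tfrac12n^2q_n,\qquad\text{where } q_n:=n^{-2}(A^2-2A'-4B).
\end{equation}

\begin{lem}\label{bound}
Let $\rho(u):=\kappa+\sum_j|u-z_j|^{-1}$. Then $|Sf|\le4\rho^2$.
\end{lem}

\begin{proof}
The number $B(u)$ is an eigenvalue of
\[
\kappa\sum_j\frac{R_j}{u-z_j}=\sum_j\frac{\kappa\,b_j^*b_j}{u-z_j}+\sum_{j<k}\frac{1-\sigma_{j,k}}{(u-z_j)(u-z_k)}.
\]
(Up to the factor $W$, this is the operator $T_{(1,1)}$ of \cite[Section 2]{KMT}.) Its norm is at most $\rho^2$. Also $|A|\le\rho$ and $|A'|\le\rho^2$, so the claim follows from \eqref{qn}.
\end{proof}

\subsection{Two analytic facts}\label{sec_facts}
Nehari's criterion \cite{Nehari} implies that a meromorphic function with $|Sf|\le2/r^2$ on a disc of radius $r$ is univalent there. We also use the Liouville--Green approximation \cite[Chapter 6, Theorem 11.1]{Olver} in the following form. If the functions $V_n$ are holomorphic and uniformly bounded on a fixed square with sides parallel to the axes, then $\psi''=(n^2/4+V_n(\zeta))\psi$ has solutions $e^{\pm n\zeta/2}(1+O(1/n))$, uniformly on the square.

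\section{Nets and labels}\label{sec_net}

\noindent In this section $n$ is fixed. Let $\Gamma:=\{u\in\HH:f(u)\in\R\cup\{\infty\}\}$. It is a one-dimensional submanifold which is closed in $\HH$. Its components are the \defn{leaves}, and the components of $\HH\setminus\Gamma$ are the \defn{faces}.

\begin{lem}\label{faces}
The function $f$ maps each face conformally onto the upper or the lower half-plane.
\end{lem}

\begin{proof}
Suppose that $f$ has a finite nonzero limit along a path to infinity. Then $\Re u=O(\log|u|)$ on the path, so $|\Im u|\to\infty$ and $\arg f=\kappa\Im u+O(1)$ diverges. This is a contradiction. So all asymptotic values and all critical values of $f$ lie in $\R\cup\{\infty\}$, and $f$ is a covering over each half-plane. The faces are components of the preimages of the half-planes, because $f$ is real on $\R$.
\end{proof}

For integers $k\le l\le n$, set
\[
d_n(k,l):=n\Big(h_n(k/n)+h_n(l/n)-2\min_{[k/n,\,l/n]}h_n\Big).
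\]
The \defn{dual graph} of the net has a vertex for each face and an edge for each leaf. We put $z_0:=-\infty$ and $z_{n+1}:=+\infty$.

\begin{prop}\label{net}
The dual graph is a tree. The faces can be listed, with repetitions, as $\Phi_k$ for the integers $k\le n$, so that $\Phi_k$ borders $(z_k,z_{k+1})$ for $0\le k\le n$, and the distance from $\Phi_k$ to $\Phi_l$ is $d_n(k,l)$.
\end{prop}

\begin{proof}
We first show that the combinatorial type of the net does not depend on $\kappa$. Let $\kappa$ vary in a compact subinterval of $(0,\infty)$. Choose $R$ such that the zeros of $W$, $P$, and $Q$ lie in $|u|<R$, and such that $f'/f=\kappa W/(PQ)$ has positive real part for $|u|\ge R$.

On $\{u\in\overline\HH:|u|\ge R\}$, let $\theta$ be the branch of $\arg f$ which vanishes on $[R,\infty)$. It equals $(n-2M)\pi$ on $(-\infty,-R]$. It increases along vertical lines, and $\theta=\kappa\Im u+O(1)$. Fix a large integer $K$. Let $D$ be the compact region bounded by $[-R,R]$, the lines $\Re u=\pm R$, and the curve $\theta=(K+\frac12)\pi$. Outside $D$, the set $\Gamma$ consists of disjoint graphs $\theta\in\pi\mathbb Z$. They lie over the half-lines $\pm\Re u\ge R$ or over all of $\R$.

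Inside $D$, the closure of $\Gamma$ is the zero set of the real analytic function
\[
\Lambda(u):=\Im\big(e^{\kappa u}P(u)\overline{Q(u)}\big)/\Im u.
\]
Its gradient is nonzero on $\Gamma$, because $f$ is locally univalent. On $\R$ we have $\Lambda(x)=\kappa e^{\kappa x}W(x)$ by \eqref{wr}. So the restriction of $\Lambda$ to $\partial D$ has simple zeros: the points $z_j$, then $K$ points on the right side, and $K-n+2M$ points on the left side. By the implicit function theorem, the pairing of these points by leaves, and the number of closed leaves, do not depend on $\kappa$.

We may therefore take $\kappa$ large. Fix $x_k\in(z_k,z_{k+1})$ for $0\le k\le n$, with $|x_k|<R$. By \eqref{weak}, all zeros of $P$ and $Q$ are real, and $\Re(f'/f)>0$ on each line $\Re u=x_k$. Now $\theta$ extends to a harmonic function on $\HH$ which is constant on every leaf. Hence no leaf is closed, and a leaf meets each of the lines $\Re u=x_k$ and $\Re u=\pm R$ at most once.

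We have $\theta(x_k)=\pi\sum_{j>k}(1-2w_j)$. So the number of leaves which cross $\Re u=x_k$ inside $D$ changes by $1-2w_j$ as $k$ passes from $j-1$ to $j$. It follows that the leaf starting at $z_j$ ends to the right of $z_j$ if $w_j=0$, and to the left if $w_j=1$.

Read the boundary points down the left side, along the real axis, and up the right side. The points on the left and the levels with $w_j=0$ are opening brackets, and the other points are closing brackets. The leaves are disjoint, so they realize the matching of these brackets. Each leaf separates $\HH$, so the dual graph is a tree.

Let $\Phi_0,\Phi_{-1},\Phi_{-2},\dots$ be the faces met in going up the line $\Re u=-R$. For $1\le k\le n$, let $\Phi_k$ be the face along $(z_k,z_{k+1})$. The two faces adjacent to a leaf both occur next to its opening bracket, so every face is listed. A leaf separates $\Phi_k$ from $\Phi_l$ if and only if exactly one of its brackets lies between positions $k$ and $l$. The number of such brackets is $d_n(k,l)$.
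\end{proof}

To each $u\in\overline\HH\setminus\{z_1,\dots,z_n\}$ we assign a face whose closure contains $u$. Let $\sep(u,v)$ be the distance in the dual tree between the faces assigned to $u$ and $v$.

\section{Counting leaves}\label{sec_count}

\noindent We prove two estimates for $\sep$. The first holds up to the real axis, and the second is asymptotically exact in the interior.

\subsection{An upper bound}

\begin{lem}\label{upper}
If $\gamma$ is a rectifiable path in $\overline\HH\setminus\{z_1,\dots,z_n\}$ from $u$ to $v$, then
\[
\sep(u,v)\le1+20\int_\gamma\rho\,|du|.
\]
\end{lem}

\begin{proof}
Fix a point $u_0$ of the path and let $r:=1/(3\rho(u_0))$. On the disc $|u-u_0|<r$ we have $\rho\le\frac32\rho(u_0)$, so $|Sf|\le r^{-2}$ by Lemma \ref{bound}. Thus $f$ is univalent there.

Choose a M\"obius map $\phi$ such that $\phi\circ f$ is holomorphic on this disc and equals $u-u_0+O((u-u_0)^2)$. By Koebe's theorems, its image contains the disc $U$ of radius $r/4$ about $0$, and it maps the disc $|u-u_0|<r/6$ into $U$. A circle or line meets $U$ in a connected set. So the points of $|u-u_0|<r/6$ where $f$ is real lie on one connected curve, free of critical points, on which $f$ is real. Such a curve is either contained in $\R$ or disjoint from it. Therefore the disc $|u-u_0|<r/6$ meets at most one leaf.

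On that disc $\rho\ge\frac{18}{19}\rho(u_0)$. So a path starting at $u_0$ with $\int\rho\,|du|\le\frac1{20}$ stays inside it. Cutting $\gamma$ into such pieces proves the lemma.
\end{proof}

\subsection{The local model}
By Lemma \ref{bound}, the functions $q_n$ form a normal family on $(\C\cup\{\infty\})\setminus[-L,L]$. In this subsection we pass to a subsequence with $q_n\to q$. The limit is real on the real axis, and $q(\infty)=g^{-2}$. Let $\square_\delta:=\{\zeta:|\Re\zeta|<\delta,\ |\Im\zeta|<\delta\}$.

\begin{lem}\label{local}
Let $u_0\in\HH$ with $q(u_0)\ne0$, and set $\zeta(u):=\int_{u_0}^u\sqrt q$. On some neighborhood of $u_0$, for all large $n$, there are conformal maps $\xi_n\to\zeta$ and M\"obius maps $\phi_n$ such that
\begin{equation}\label{model}
f=\phi_n(e^{n\xi_n}).
\end{equation}
Uniformly for $u,v$ in a smaller neighborhood,
\begin{equation}\label{exact}
\frac1n\sep(u,v)\to\frac1\pi\big|\Im(\zeta(u)-\zeta(v))\big|.
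\end{equation}
\end{lem}

\begin{proof}
For small $\delta$ and large $n$, the function $\zeta_n:=\int_{u_0}^u\sqrt{q_n}$ maps a neighborhood of $u_0$ conformally onto $\square_{4\delta}$. By the chain rule, the Schwarzian derivative of $f$ in the variable $\zeta_n$ is $-n^2/2+O(1)$ on $\square_{3\delta}$. So $f$ is a M\"obius function of the ratio of the two solutions from Section \ref{sec_facts}. This ratio is $e^{n\xi_n}$ with $\xi_n=\zeta_n+O(n^{-2})$, which gives \eqref{model}. We now use $\xi=\xi_n\in\square_{2\delta}$ as a coordinate.

The circle or line $\phi_n^{-1}(\R\cup\{\infty\})$ has an equation $\alpha|\omega|^2+\Re(\bar\beta\omega)+\gamma=0$ with $\alpha,\gamma$ real. It meets every circle $|\omega|=e^{nc}$ with $|c|<2\delta$. Otherwise the segment $\Re\xi=c$ would lie in one face, although $f$ is not injective on it, contrary to Lemma \ref{faces}. Thus
\[
|\alpha e^{nc}+\gamma e^{-nc}|\le|\beta|\qquad\text{for }c=\pm\tfrac32\delta.
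\]
It follows that $\beta\ne0$ and $|\alpha|,|\gamma|\le2e^{-3n\delta/2}|\beta|$. In $\square_\delta$ the equation of $\Gamma$ is
\[
\cos(n\Im\xi-\arg\beta)=-\big(\alpha e^{n\Re\xi}+\gamma e^{-n\Re\xi}\big)/|\beta|=O(e^{-n\delta/2}).
\]
So $\Gamma$ consists there of almost horizontal graphs with spacing $(\pi+o(1))/n$.

Let $S_k$ be the successive strips between these graphs. Consecutive strips lie in adjacent faces. The strips $S_k$ and $S_{k+2}$ differ by the translation $2\pi i/n$, so they have the same image under $f$. By Lemma \ref{faces} they lie in different faces. Hence the strips trace a walk without backtracking in the dual tree, and such a walk is a geodesic. This proves \eqref{exact}.
\end{proof}

\section{The Dirichlet problem}\label{sec_main}

\noindent We first show that the problem in Theorem \ref{main} has at most one solution. We then obtain a solution from every convergent subsequence of $q_n$.

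\begin{prop}\label{unique}
At most one pair $(F,q)$ satisfies \eqref{harm}--\eqref{growth}.
\end{prop}

\begin{proof}
Let $(\tilde F,\tilde q)$ be a second pair, and set $\chi:=d(F,\tilde F)$. Near a point where $q\tilde q\ne0$, equation \eqref{harm} gives $F=\gamma\circ\eta$ and $\tilde F=\tilde\gamma\circ\tilde\eta$. Here $\eta,\tilde\eta$ are harmonic functions and $\gamma,\tilde\gamma$ are isometric embeddings of intervals. So $\chi$ is a convex function of two harmonic functions, and is subharmonic there. The remaining points are isolated and $\chi$ is continuous, so $\chi$ is subharmonic on $\HH$.

By \eqref{growth}, $\chi$ is bounded on $\Im u\ge\varepsilon$. It is therefore majorized there by the Poisson integral of its values on $\Im u=\varepsilon$. By \eqref{bdry}, this majorant tends to $0$ at each point as $\varepsilon\to0$. Hence $F=\tilde F$. Finally, \eqref{harm} determines $|\Im(\sqrt q\,du)|$ in every direction, so $q=\tilde q$.
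\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a subsequence with $q_n\to q$. Define $F_n(u):=[k/n]\in T$, where $\Phi_k$ is the face assigned to $u$. For real $x$ we choose $k$ with $z_k<x<z_{k+1}$. Then $F_n(x)\to[N(x)]$ for all but countably many $x$. Proposition \ref{net} gives
\begin{equation}\label{distortion}
\Big|d(F_n(u),F_n(v))-\frac1n\sep(u,v)\Big|\le4\|h_n-h\|_\infty\to0.
\end{equation}

On $\Im u\ge\varepsilon$ we have $\rho/n\le g^{-1}+\varepsilon^{-1}$. By Lemma \ref{upper}, the $F_n$ are uniformly Lipschitz there, up to an additive error $o(1)$. They are also pointwise bounded, by the same lemma applied to a path from $L+1$. The Arzel\`a--Ascoli argument yields a further subsequence which converges locally uniformly to a map $F:\HH\to T$, Lipschitz on each half-plane $\Im u\ge\varepsilon$. By \eqref{exact} and \eqref{distortion}, it satisfies \eqref{harm}.

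Apply Lemma \ref{upper} to the segment from $x$ to $x+i\varepsilon$. For almost all $x$ we obtain
\[
d\big(F(x+i\varepsilon),[N(x)]\big)\le20\liminf_{n\to\infty}\Big(\frac\varepsilon g+\int\arsinh\frac{\varepsilon}{|x-z|}\,d\nu_n(z)\Big).
\]
By Fatou's lemma, the integral of the left side over any unit interval is at most
\[
20\Big(\frac\varepsilon g+\int_{-1/2}^{1/2}\arsinh\frac\varepsilon{|t|}\,dt\Big).
\]
This tends to $0$ with $\varepsilon$, which proves \eqref{bdry}.

For large $|u|$ we have $\sqrt q=g^{-1}+p_1/u+O(u^{-2})$ with $p_1$ real. Along the upper part of the imaginary axis, $F$ is a local isometry for the parameter
\[
\frac1\pi\int^y\Re\sqrt{q(it)}\,dt=\frac y{\pi g}+O(1).
\]
It is therefore a geodesic ray, and it eventually follows the half-line of $T$. So $F(iy)$ is at bounded distance from $[-y/(\pi g)]$. On the horizontal lines $\Im u=y\ge y_0$, with $y_0$ large, the integral $\int|\Im\sqrt q|\,dx$ is bounded independently of $y$. This gives the bound in \eqref{growth} for $\Im u\ge y_0$, and the Lipschitz property extends it to $\Im u\ge\varepsilon$.

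Thus every subsequential limit of $q_n$ comes from a solution of \eqref{harm}--\eqref{growth}. By Proposition \ref{unique}, the solution is unique and the whole sequence $q_n$ converges. Since $A/n\to g^{-1}+G$ and $A'/n^2\to0$, equation \eqref{qn} gives \eqref{limit}.

Let $m:=\lim M/n$. Comparing the coefficients of $u^{-1}$ and $u^{-2}$ in \eqref{limit}, we get $p_1=1-2m$ and
\[
\frac1n\sum_jz_jr_j\to\frac12\Big(\int x\,d\nu-p_2\Big)+gm(1-m).
\]
On states with $M$ occupied levels, $\sum_{j<k}(1-\sigma_{j,k})=M(n-M+1)-\sum_{j,k}b_j^*b_k$. Hence $H=\sum_jz_jR_j-M(n-M+1)/\kappa$, and the formula for the energy follows.
\end{proof}

\section{Arcs of Bethe roots}\label{sec_arcs}

\noindent The Bethe roots are the poles of $f$, so we can read them off from the local model.

\begin{proof}[Proof of Theorem \ref{arcs}]
Pass to a subsequence with $\mu_n\to\mu$, and set
\[
p(u):=g^{-1}+G(u)-2\int\frac{d\mu(t)}{u-t}.
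\]
The masses of the $\mu_n$ are at most $1$, so their Cauchy transforms converge in $L^1_{\rm loc}$. By \eqref{wr}, we get $f''/(nf')\to p$ in $L^1_{\rm loc}(\HH)$.

Work in a neighborhood as in Lemma \ref{local}, and let $a_n\omega+a_n'$ be the denominator of $\phi_n(\omega)$. Along a further subsequence, $c_n:=\frac1n\log|a_n'/a_n|$ has a limit $c\in[-\infty,\infty]$. By \eqref{model}, the poles of $f$ in this neighborhood form an arithmetic progression with step $2\pi i/n$ on the line $\Re\xi_n=c_n$. So $\mu$ is locally the measure $\frac1{2\pi}|d\zeta|$ on the segment $\Re\zeta=c$, which may be empty. Also,
\[
\frac{f''}{nf'}=\frac{\xi_n''}{n\xi_n'}+\xi_n'\,\frac{a_n'-a_ne^{n\xi_n}}{a_n'+a_ne^{n\xi_n}}\longrightarrow\sgn(c-\Re\zeta)\,\zeta'
\]
off this segment. This proves \eqref{cauchy}. It also shows that, away from the zeros of $q$, the support of $\mu$ is a locally finite union of vertical trajectories.

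Along a horizontal trajectory, in the direction of increasing $\Re\zeta$, the sign $p/\zeta'$ can only jump from $+1$ to $-1$. So such a trajectory meets the support at most once.

Now let $u_0$ be a zero of $q$ of order $k$. In a suitable coordinate $q\,du^2=v^k\,dv^2$. Every vertical trajectory near $u_0$ either is one of the $k+2$ which end at $u_0$, or crosses one of the $k+2$ horizontal trajectories which end there. Hence only finitely many occupied trajectories come near $u_0$. There is no atom at $u_0$, since $p$ is bounded near it. If no occupied trajectory ends at $u_0$, then $p$ is a holomorphic square root of $q$ near $u_0$, so $k$ is even.
\end{proof}

\section{The ground state}\label{sec_ground}

\noindent We now solve the Dirichlet problem for the state considered by Gaudin. For real $\lambda$ and $\Delta>0$, set $e(x):=\sqrt{(x-\lambda)^2+\Delta^2}$. The \defn{BCS equations} are
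\begin{equation}\label{bcs}
\int\frac{d\nu(x)}{e(x)}=\frac1g,\qquad\int\frac{x-\lambda}{e(x)}\,d\nu(x)=1-2m.
\end{equation}

\begin{thm}\label{ground}
Suppose that $\nu_n\to\nu$, that $\nu$ has no atoms, that $M/n\to m$, and that \eqref{bcs} holds with $\Delta>0$. For the ground states with $M$ occupied levels,
\begin{equation}\label{gaudin}
q(u)=\big((u-\lambda)^2+\Delta^2\big)\Big(\int\frac{d\nu(x)}{(u-x)e(x)}\Big)^2.
\end{equation}
For every limit $\mu$ as in Theorem \ref{arcs}, exactly one arc of roots ends at $\lambda+i\Delta$.
\end{thm}

\begin{proof}
By the Perron--Frobenius theorem, the lowest eigenvalue for given $M$ is simple for all $g>0$. It is also simple at $g=0$, so the label is $1^M0^{n-M}$. Hence $h(s)=|s-m|-m$ on $[0,1]$, where $0<m<1$ by \eqref{bcs}. The tree $T$ is a tripod with center $[m]$. It has a left leg of length $m$, a right leg of length $1-m$, and an infinite leg.

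Define $q$ by \eqref{gaudin}. The integral has negative imaginary part on $\HH$, so the only zero of $q$ in $\HH$ is the simple zero $u_0:=\lambda+i\Delta$. Let $\eta:=\frac1\pi\Im\int_{u_0}^u\sqrt q$. Continuation around $u_0$ changes the sign of $\eta$, so $|\eta|$ is single-valued.

In the strip $0<\Im u<\Delta$, one branch of $\sqrt q$ is $G$ plus a function which is holomorphic across $\R$ and real on $\R$. The corresponding branch of $\eta$ extends continuously to $\R$, with values $c-N(x)$ for some constant $c$. By \eqref{bcs}, $\sqrt q=g^{-1}+(1-2m)/u+O(u^{-2})$ at infinity. Following a large semicircle from right to left gives $-c-(c-1)=1-2m$, so $c=m$. Thus
\[
|\eta(x)|=|N(x)-m|\ \text{ on }\R,\qquad|\eta(u)|=\frac{\Im u}{\pi g}+O(1)\ \text{ on }\HH.
\]

On each component of $\{|\eta|>0\}$ the function $|\eta|$ is harmonic. By the maximum principle, every component adjoins one of three connected sets: $\{x:N(x)<m\}$, $\{x:N(x)>m\}$, or a half-plane $\Im u>y_0$. Each of these sets adjoins just one component, so there are at most three components.

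Three curves of $\{\eta=0\}$ leave $u_0$. By the maximum principle they contain no loop, so they cut $\HH$ into three sectors. These sectors are therefore the three components, one for each of the three sets. On the first two, the maximum principle gives $|\eta|\le m$ and $|\eta|\le1-m$. Map the three components to the left, right, and infinite legs, sending $u$ to the point at distance $|\eta(u)|$ from the center, and send $\{\eta=0\}$ to the center. This map $F$ satisfies \eqref{harm}--\eqref{growth}. Theorem \ref{main} now gives \eqref{gaudin}.

By Lemma \ref{faces}, $f$ is injective on each leaf. If a leaf runs off to the right, then $f\to\infty$ along it, so it contains no pole. For our label, the only other leaves are those starting at $z_1,\dots,z_M$, and these are the edges of the left leg of the dual tree. Hence $F$ maps the support of $\mu|_\HH$ into the closed left leg. Of the three vertical trajectories ending at $u_0$, one enters each component, so at most one is occupied. At least one is occupied by Theorem \ref{arcs}.
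\end{proof}

\end{document}
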